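\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Mahler measure of singular $K3$ hypersurfaces]{Mahler measure and $L$-series of all singular members of two pencils of $K3$ hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
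\maketitle

\noindent{\bf Abstract.} Bertin expressed the Mahler measures of two pencils of $K3$ hypersurfaces as Eisenstein--Kronecker series. We evaluate these measures for every singular member, with no restriction on the discriminant or the field of definition, and we prove that the weight $3$ $L$-series which occur are factors of the Hasse--Weil $L$-series of that member. We also prove a converse, by determining exactly the rational vector space spanned by the measures. In particular, for every singular $K3$ surface over $\Q$, the normalized value at $3$ of its transcendental $L$-series is a rational combination of Mahler measures taken from either pencil.

\section{Introduction}

The logarithmic Mahler measure of a nonzero Laurent polynomial $P$ in $n$ variables is
$$
m(P)=\int_{[0,1]^n}\log|P(e^{2\pi it_1},\dots,e^{2\pi it_n})|\,dt_1\cdots dt_n .
$$
The work of Deninger \cite{De}, Boyd \cite{Bo1} and Rodriguez Villegas \cite{RV} suggests that, for suitable $P$, this number is governed by the $L$-series of the variety $P=0$. Bertin \cite{Be1} studied this question for the two pencils of $K3$ surfaces
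\begin{align*}
P_k&=X+\frac1X+Y+\frac1Y+Z+\frac1Z-k,\\
Q_k&=P_k+XY+\frac1{XY}+YZ+\frac1{YZ}+XYZ+\frac1{XYZ}.
\end{align*}
We write $R_k$ for either family. With $\eta_j=\eta(j\tau)$, where $\eta$ is Dedekind's function on the upper half-plane $\cH$, we use the following data.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
R&u&u(\tau)&(e_1,e_2,e_3,e_6)&I\\ \hline
P&k^2&\bigl(\frac{\eta_1\eta_6}{\eta_2\eta_3}\bigr)^{12}+2+\bigl(\frac{\eta_2\eta_3}{\eta_1\eta_6}\bigr)^{12}&(-4,4,-4,4)&[4,36]\\
Q&k+4&-\bigl(\frac{\eta_1\eta_3}{\eta_2\eta_6}\bigr)^{6}&(2,-8,-2,8)&[4,16]
\end{array}
$$
For a lattice $\Lambda\subset\C$ and $r\in\{0,2\}$ put $S_r(\Lambda)=\sum_{0\ne\lambda\in\Lambda}\lambda^r|\lambda|^{-4-r}$, and let $\Lambda_j=\Z+j\tau\Z$. The main result of \cite{Be1} says that, if $u=u(\tau)$ and $\Im\tau$ is large, then
\begin{equation}\label{EK}
m(R_k)=\frac{\Im\tau}{8\pi^3}\sum_{j\mid6}j^2e_j\bigl(2\Re S_2(\Lambda_j)+S_0(\Lambda_j)\bigr)=\sum_{j\mid 6}je_j\,\cE(j\tau),
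\end{equation}
where, with $q=e^{2\pi i\tau}$,
\begin{equation}\label{E}
\cE(\tau)=\frac{\Im\tau}{8\pi^3}\bigl(2\Re S_2(\Lambda_1)+S_0(\Lambda_1)\bigr)
=\frac{\pi\Im\tau}{120}-\Re\sum_{n\ge1}\frac{\sigma_3(n)}{n}q^n .
\end{equation}

From \eqref{EK}, Bertin obtained $L$-values for $P_0,P_2,P_3,P_6,Q_0,Q_{12}$. These define singular $K3$ surfaces, that is, surfaces of Picard number $20$. Further members were treated in \cite{Be2,Be3,BFFLM}, where the $L$-series of the surface is determined separately in each case. Fei \cite{Fe} obtained formulas like \eqref{EK} for $23$ families, including Bertin's and three of Samart's \cite{Sa}, and evaluated them at all the known rational singular parameters. Zheng \cite[Conjecture 9.6]{Zh} conjectured the general shape of such evaluations, without a precise rule for the characters which occur. Men\dj u\v si\'c \cite{Me} then treated, in one of Samart's families, the points $(1+\sqrt D)/2$ with $D<-3$ fundamental and $D\equiv5\pmod 8$.

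Here we treat all singular members of the two pencils, we read the characters off the surface itself, and we prove a converse.

Call $k$ \emph{regular} if $u$ is neither $0$ nor an endpoint of $I$. The other members are the reducible polynomial $Q_{-4}$ and polynomials already evaluated in \cite{Be1}. A regular $k$ gives a $K3$ surface $X_u$ over $F=\Q(u)$, birational over $\Q(k)$ to $R_k=0$. We attach to it a solution $\tau$ of $u(\tau)=u$ with largest imaginary part. The surface is singular exactly when $K=\Q(\tau)$ is imaginary quadratic. In that case let $T$ be its transcendental Galois representation, which has rank $2$. Let $\kappa$ be the Galois character on the line of algebraic classes orthogonal to the $19$ generic ones.

Let $D$, $h$ and $w$ be the discriminant, the class number and the number of units of $K$. For $r\in\{0,2\}$ let $\cX_r$ be the set of continuous characters $\psi$ of the finite idele group $\hat K^\times$ such that
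$$
\psi(\alpha)=\alpha^r\quad(\alpha\in K^\times),\qquad \psi(\hat\Z^\times)=1 .
$$
We write $L(\psi,s)$ for the primitive Hecke $L$-series. The elements of $\cX_0$ are the ring class characters. Those of $\cX_2$ give the newforms of weight $3$ with real coefficients and complex multiplication by $K$.

\begin{theo}\label{th1}
Let $k$ be regular and suppose that $X_u$ is singular. Put $n=[FK:K]$. There are sets $\Psi_2\subset\cX_2$ and $\Psi_0\subset\cX_0$ of $n$ elements each, given by \eqref{Psi}, with the following properties.

1) The $L$-series of the surface factor as
$$
L(T/F,s)=\prod_{\psi\in\Psi_2}L(\psi,s)^{[F\cap K:\Q]},\qquad
L(\kappa/FK,s)=\prod_{\chi\in\Psi_0}L(\chi,s).
$$

2) With the explicit algebraic numbers $C(\cdot)$ of \eqref{C},
$$
m(R_k)=\frac{w\,\Im\tau}{8\pi^3h}\Bigl(2\sum_{\psi\in\Psi_2}\Re C(\psi)\,L(\psi,3)+\sum_{\chi\in\Psi_0}C(\chi)\,L(\chi,2)\Bigr).
$$

3) The sum over $\Psi_0$ is zero if $u\in I$, and is a positive real number otherwise.
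\end{theo}

If $u$ is rational, each sum has one term, and the first is a multiple of $L(T/\Q,3)$. For these pencils the theorem answers the question, raised in \cite{Be3}, of when the measure is given by the $L$-series of the surface together with a Dirichlet $L$-series, as far as singular members are concerned.

\begin{theo}\label{th2}
Let $\tau_0\in\cH$ and $\Omega=GL_2^+(\Q)\,\tau_0$. Let $\cM$ be the $\Q$-vector space spanned by the numbers $m(R_k)$ with $u\in u(\Omega)$.

1) $\cM$ is the span of the numbers $\cE(\tau)$, $\tau\in\Omega$. In particular it is the same for the two families.

2) If $K=\Q(\tau_0)$ is imaginary quadratic, then $\cM$ consists exactly of the numbers
$$
\frac{\sqrt{|D|}}{\pi^3}\bigl(L_2(3)+L_0(2)\bigr),
$$
where $L_r(s)$ is a finite linear combination of the $L(\psi,s)$, $\psi\in\cX_r$, whose Dirichlet coefficients are rational.
\end{theo}

\begin{cor}\label{cor}
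Each of the following numbers is a rational linear combination of measures $m(P_k)$ with $k$ algebraic, and also of measures $m(Q_k)$:
\begin{itemize}
\item $\sqrt{|D|}\,\pi^{-3}L(T(X)/\Q,3)$, for every singular $K3$ surface $X$ over $\Q$, where $D$ is the discriminant of its field of complex multiplication;
\item $\sqrt{|D|}\,\pi^{-1}L(\chi_D,2)$, for every fundamental discriminant $D<0$;
\item $\sqrt{|\operatorname{disc}M|}\,\pi^{-5}\zeta_M(2)$, for every complex cubic field $M$.
\end{itemize}
\end{cor}

One would also like $L$-value formulas for members of Picard number $19$, such as $P_4$ or $Q_3$, where a symmetric square $L$-series is expected. We do not prove any such formula. For those members we obtain only Theorem \ref{th2}.1 and Lemmas \ref{range} and \ref{sheaf}.

The last section contains some explicit consequences.

\section{Some reminders on the two pencils of $K3$ surfaces}

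\subsection{The modular curves}
For $d\mid6$ let $W_d\subset SL_2(\R)$ be the Atkin--Lehner coset of $\Gamma_0(6)$ attached to $d$. Put $\cA=\{1,2,3,6\}$ for $P$ and $\cA=\{1,3\}$ for $Q$. The function $u(\tau)$ is a Hauptmodul for $\Gamma=\bigcup_{d\in\cA}W_d$, and it is defined over $\Q$ on $X_0(6)$; see \cite{PS,Ve,BKV}. Write $j*d=jd/(j,d)^2$. The table shows that
\begin{equation}\label{sign}
e_{j*d}=\epsilon_de_j\qquad(d\in\cA),
\end{equation}
where $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_6)=(1,-1,1,-1)$ for $P$ and $(\epsilon_1,\epsilon_3)=(1,-1)$ for $Q$. We regard $\epsilon$ as a character of $\Gamma$.

Let $\cF^+$ be the hyperbolic quadrilateral
$$
0\le\Re\tau\le\tfrac12,\qquad|\tau-\tfrac12|^2\ge\tfrac1{12},\qquad
\begin{cases}|\tau|^2\ge\frac16&\text{for }P,\\ |\tau-\frac16|\ge\frac16&\text{for }Q.\end{cases}
$$
The reflections in these three circles are obtained by composing $\tau\mapsto-\bar\tau$ with, respectively,
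$$
\frac{3\tau+1}{6\tau+3}\ \ (\text{in }W_3),\qquad\frac{-1}{6\tau}\ \ (\text{in }W_6),\qquad\frac{\tau}{6\tau+1}\ \ (\text{in }W_1).
$$
The angles of $\cF^+$ are $0$ or $\pi/2$. Its area is $\pi/2$ for $P$ and $\pi$ for $Q$, which is half the covolume of $\Gamma$. Hence $\cF^+$ is a fundamental domain for the group generated by $\Gamma$ and $\tau\mapsto-\bar\tau$, and $u$ is real exactly on its boundary.

From left to right, the values of $u$ at the three vertices other than $\infty$ are $36,4,0$ for $P$ and $0,4,16$ for $Q$ (see \cite{Be1,BKV}). So $k$ is regular exactly when $\tau$ exists and is not an elliptic point. The side lying over $I$ is the only one whose reflection has $\epsilon=-1$.

Let $\cF$ be the union of the integer translates of $\cF^+$ and of its mirror image under $\tau\mapsto-\bar\tau$. It is the set of points with largest imaginary part in their $\Gamma$-orbit, and it contains the half-plane $\Im\tau\ge1/\sqrt6$.

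The point $\tau$ corresponds to the point $(E,G)=(\C/\Lambda_1,\frac16\Lambda_6/\Lambda_1)$ of $Y_0(6)$. We encode it by the quadruple $\Lambda_\bullet=(\Lambda_j)_{j\mid6}$ up to homothety. Its image under $W_d$ has underlying curve $E/G[d]$ and is encoded by
\begin{equation}\label{AL}
\Lambda^{(d)}_j=(j,d)\,\Lambda_{j*d}.
\end{equation}
We have $(\Lambda_\bullet^{(d)})^{(d')}=(d,d')\Lambda_\bullet^{(d*d')}$.

\subsection{The surfaces and their periods}
The closure of $P_k=0$ in $(\mathbb P^1)^3$ has nodes at the eight corners. The surface $Q_k=0$ is birational to the quartic $(\sum x_i)(\sum1/x_i)=u$ in $\mathbb P^3$, which has nodes at the ten permutations of $(1:0:0:0)$ and $(1:-1:0:0)$. For regular $k$ there are no other singularities. We blow up the nodes and, for $P$, divide the family by $(X,Y,Z,k)\mapsto-(X,Y,Z,k)$. This gives a smooth projective family of $K3$ surfaces $X_u$ over the curve $B/\Q$ of regular values of $u$.

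We use the following results of Peters--Stienstra \cite{PS} and Verrill \cite{Ve}, in the form given in \cite[\S3.1]{Be1}. The generic Picard number is $19$. Let $\cT$ be the local system of rank $3$ orthogonal to the generic algebraic classes. The holomorphic $2$-form is the residue of $dX\,dY\,dZ/(XYZ\,R_k)$, divided by $2k$ in the case of $P$. Its periods span the same complex vector space as $\varpi,\tau\varpi,\tau^2\varpi$, where
$$
\varpi\cdot q\frac{du}{dq}=-\frac1{240}\sum_{j\mid6}j^2e_jE_4(j\tau).
$$

By \eqref{sign}, $\varpi$ has weight $2$ and character $\epsilon$. So the monodromy representation of $\cT$ is the representation $\epsilon\otimes\Sym^2$ of $\Gamma$. It is absolutely irreducible, hence its rational structure is unique up to a scalar. The rational periods therefore span a multiple of $\Q+\Q\tau+\Q\tau^2$. By the Lefschetz theorem on $(1,1)$-classes, $X_u$ is singular if and only if $\tau$ is imaginary quadratic.

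\subsection{Complex multiplication}
Let $K\subset\C$ be imaginary quadratic. The group $\hat K^\times$ acts on the lattices in $K$, and each lattice has the form $b\cO_f$, where $b\in\hat K^\times$ and $\cO_f$ is the order of conductor $f$. Let $N(a)$ be the norm of the ideal attached to an idele $a$. If $\psi\in\cX_r$, then $|\psi(a)|^2=N(a)^r=\psi(a\bar a)$. Thus $\psi(\bar a)=\overline{\psi(a)}$, and $L(\psi,s)$ has real coefficients.

The main theorem of complex multiplication \cite[Theorem 5.4]{Sh} states the following. Suppose that $\sigma\in\operatorname{Aut}(\C/K)$ acts on $K^{\rm ab}$ as the Artin symbol of $a^{-1}$. Then, for every lattice $\Lambda\subset K$, there is an isomorphism $(\C/\Lambda)^\sigma\simeq\C/a\Lambda$ under which $\sigma$ acts on torsion points as $a\colon K/\Lambda\to K/a\Lambda$.

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{th1}}

We begin with the range of validity of \eqref{EK}. The continuation argument goes back to \cite{RV}; see also \cite[\S2]{Fe}.

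\begin{lem}\label{range}
Formula \eqref{EK} holds for every $\tau\in\cF$.
\end{lem}

\begin{proof}
Since $m(P_k)=m(P_{-k})$, the measure depends only on $u$. The polynomial $R_0$ is real on the unit torus, so $m(R_k)$ is harmonic for $k\notin\R$. It is continuous for all $k$ by \cite{Bo2}. By \eqref{E}, both sides of \eqref{EK} are then harmonic in the interior of $\cF^+$ and continuous on $\cF^+$. They agree near $\infty$, hence on $\cF^+$. Both are invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto-\bar\tau$.
\end{proof}

Next we expand the lattice sums in characters. The principle is classical, and special cases are used in \cite{Be1,Fe,Me}; we need the exact factors for all orders. Put $s_r=2+r/2$. For $\psi\in\cX_r$ and a prime $p$, let $c\ge0$ be the least integer such that $\psi$ is trivial on $(\cO_{p^c}\otimes\Z_p)^\times$, and let $L_p(\psi,s)$ be the Euler factor at $p$. Define
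$$
z_p(\psi,\nu)=p^{-4\nu}\Bigl(\delta_{c,0}+\frac1{L_p(\psi,s_r)}\sum_{i=\max(c,1)}^{\nu}\frac{p^{3i+1}}{p-\chi_D(p)}\Bigr),
\qquad z(\psi,f)=\prod_pz_p(\psi,v_p(f)).
$$
Let $\cX_r(f)$ be the finite set of those $\psi\in\cX_r$ which are trivial on $\hat\cO_f^\times$. Then $z(\psi,f)>0$ for $\psi\in\cX_r(f)$, and $z(\psi,f)=0$ otherwise. If $f>1$, then $\cO_f^\times=\{\pm1\}$, so $\cX_r(f)$ has exactly $|\operatorname{Pic}\cO_f|$ elements.

\begin{lem}\label{sum}
For $b\in\hat K^\times$ and $f\ge1$,
$$
S_r(b\cO_f)=\frac wh\sum_{\psi\in\cX_r}\frac{\psi(b)}{N(b)^{s_r}}\,z(\psi,f)\,L(\psi,s_r).
$$
\end{lem}

\begin{proof}
Write $s=s_r$ and $\Lambda=b\cO_f$. Give $\hat\cO_1^\times$ volume $1$, so that $\hat K^\times/K^\times$ has volume $h/w$. The function $a\mapsto N(a)^sS_r(a\Lambda)$ is invariant under $\hat\cO_f^\times$, and is multiplied by $\alpha^r$ when $a$ is multiplied by $\alpha\in K^\times$. It is therefore a finite combination of elements of $\cX_r$. Unfolding the sum over $\lambda\in K^\times$ shows that the coefficient of $\psi$ is $(w/h)J(\Lambda,\psi)$, where
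$$
J(\Lambda,\psi)=\int_{\hat K^\times\cap\hat\Lambda}\psi(x)N(x)^{-s}\,d^\times x .
$$
This integral converges absolutely and satisfies
\begin{equation}\label{hom}
J(a\Lambda,\psi)=\psi(a)N(a)^{-s}J(\Lambda,\psi).
\end{equation}

It remains to compute $J(\cO_f,\psi)$, which is a product of local integrals. Let $J_\nu$ be the local integral over $O_\nu=\cO_{p^\nu}\otimes\Z_p$. Then $J_0=\delta_{c,0}L_p(\psi,s)$. For $\nu\ge1$, the ring $O_\nu$ is the disjoint union of $O_\nu^\times$ and $pO_{\nu-1}$. The first part contributes its volume $p^{1-\nu}/(p-\chi_D(p))$ if $\nu\ge c$, and $0$ otherwise. The second contributes $p^{r-2s}J_{\nu-1}=p^{-4}J_{\nu-1}$. By induction $J_\nu=z_p(\psi,\nu)L_p(\psi,s)$.
\end{proof}

The monodromy determines the $\ell$-adic sheaf $\cT$ only up to a constant twist. We now remove this ambiguity for the whole pencil at once. The sheaf $\Sym^2H^1(E,\Q_\ell)$ is well defined on $Y_0(6)/\Q$, because every pair $(E,G)$ has automorphism group $\{\pm1\}$. Let $\phi_d\colon E\to E/G[d]$ be the quotient map. The isomorphisms
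\begin{equation}\label{descent}
\epsilon_d\,d^{-1}\Sym^2\phi_d^*\qquad(d\in\cA)
\end{equation}
form a descent datum, and so define a lisse sheaf $\cS$ on $B/\Q$.

\begin{lem}\label{sheaf}
The $\ell$-adic sheaves $\cT$ and $\cS$ on $B/\Q$ are isomorphic.
\end{lem}

\begin{proof}
Both have the absolutely irreducible geometric monodromy $\epsilon\otimes\Sym^2$. By Schur's lemma, $\cT\simeq\cS\otimes\xi$ for a character $\xi$ of $\Gal(\bar\Q/\Q)$.

Over $\Q((1/u))=\Q((q))$, the sheaf $\cS$ is $\Sym^2H^1$ of the Tate curve. So over $\Q((1/k))$ its inertia invariants form a line, on which $\Gal(\bar\Q/\Q)$ acts trivially. To prove that $\xi=1$, it is enough to find a nonzero section of $\cT$ over $\Q((1/k))$.

The family of nodal surfaces extends to a flat projective family at $k=\infty$. The fibre $Y$ there is the toric boundary of $(\mathbb P^1)^3$ or of $\mathbb P^3$. It has simple normal crossings, all its strata are defined over $\Q$, and its dual complex is a $2$-sphere. The fundamental class of this sphere gives a Galois-invariant class $\gamma\in H^2(Y_{\bar\Q},\Q_\ell)$, which comes from a rational Betti class.

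The structure sheaves of the strata have no higher cohomology. By Mayer--Vietoris, the image of $\gamma$ therefore generates $H^2(Y,\cO)$. The groups $H^2(\cO)$ of the fibres form a line bundle, so the specialization of $\gamma$ to a nearby fibre also has nonzero image in $H^2(\cO)$. This remains true after resolving the nodes. Algebraic classes have image zero in $H^2(\cO)$, so the projection of the specialized class to $\cT$ is nonzero. Specialization and projection are Galois equivariant, and we obtain the required section.
\end{proof}

Now let $k$ be as in the theorem. Let $\fH$ be the set of $a\in\hat K^\times$ such that
\begin{equation}\label{stab}
a\Lambda_\bullet=\alpha\Lambda^{(d)}_\bullet\qquad\text{for some }d\in\cA,\ \alpha\in K^\times .
\end{equation}
It is an open subgroup containing $K^\times\hat\Z^\times$. Since $\tau$ is not elliptic, $a$ determines $d$ and $\pm\alpha$. Comparing covolumes gives $N(a)=dN(\alpha)$. By the composition rule for \eqref{AL}, the formulas
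$$
\theta_2(a)=\epsilon_d\,d\alpha^2,\qquad\theta_0(a)=\epsilon_d
$$
define characters of $\fH$. Put
\begin{equation}\label{Psi}
\Psi_r=\{\psi\in\cX_r:\ \psi|_\fH=\theta_r\}.
\end{equation}
Every extension of $\theta_r$ to $\hat K^\times$ lies in $\cX_r$, so $\Psi_r$ has $[\hat K^\times:\fH]$ elements. Finally, write $\Lambda_j=b_j\cO_{f_j}$ and put, for $\psi\in\cX_r$,
\begin{equation}\label{C}
C(\psi)=\sum_{j\mid6}j^2e_j\,\frac{\psi(b_j)}{N(b_j)^{s_r}}\,z(\psi,f_j).
\end{equation}

\medskip
1) Let $\sigma$ and $a$ be as in \S2.3. Then $\sigma$ carries the point $\Lambda_\bullet$ of $Y_0(6)$ to $a\Lambda_\bullet$, so it fixes $u$ if and only if $a\in\fH$. Thus $FK$ is the class field of $\fH$, and $|\Psi_r|=n$.

Suppose that \eqref{stab} holds. The rational Tate modules of $E=\C/\Lambda_1$ and of $E^\sigma=\C/\alpha\Lambda_d$ are both $K\otimes\Q_\ell$. Between them, $\sigma$ is multiplication by $a_\ell$, and the isogeny $\phi_d$ is multiplication by $d\alpha$. By \eqref{descent}, $\sigma$ acts on the dual of the stalk $\cS_u$ by
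$$
\epsilon_d\,d\,\Sym^2\bigl(a_\ell/(d\alpha)\bigr).
$$
After extension of scalars, $K^\times$ has three eigenlines in $\Sym^2(K\otimes\Q_\ell)$. The eigenvalues of $\sigma$ on them are
$$
a_\ell^2/\theta_2(a),\qquad\bar a_\ell^2/\overline{\theta_2(a)},\qquad\theta_0(a)\,a_\ell\bar a_\ell/N(a).
$$

Let $\Theta_r$ be the Hecke character $\theta_r\circ N_{FK/K}$. Take for $\sigma$ an arithmetic Frobenius at an unramified prime $\mathfrak P\nmid\ell$ of $FK$. Then $a^{-1}$ is the norm of a uniformizer at $\mathfrak P$, and $a_\ell=1$. By Lemma \ref{sheaf}, the geometric Frobenius has the eigenvalues
$$
\Theta_2(\mathfrak P),\qquad\overline{\Theta_2(\mathfrak P)},\qquad\Theta_0(\mathfrak P)\,N\mathfrak P
$$
on $\cT_u$. Only the third line is a finite order twist of $\Q_\ell(-1)$, so it is the algebraic line. Hence $\kappa$ restricts to $\Theta_0$ over $FK$, and $T$ restricts to $\Theta_2\oplus\overline{\Theta}_2$.

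By class field theory, $L(\Theta_r,s)=\prod_{\psi\in\Psi_r}L(\psi,s)$, and this series has real coefficients. This proves the formula for $\kappa$, and the formula for $T$ when $K\subset F$. If $K\not\subset F$, an automorphism which fixes $F$ but not $K$ conjugates the complex multiplication, and so exchanges the first two lines. Then $T$ is induced from $\Theta_2$, and $L(T/F,s)=L(\Theta_2,s)$.

\medskip
2) Lemmas \ref{range} and \ref{sum} give, for every imaginary quadratic $\tau\in\cF$, elliptic or not,
\begin{equation}\label{all}
m(R_k)=\frac{w\,\Im\tau}{8\pi^3h}\Bigl(2\sum_{\psi\in\cX_2}\Re C(\psi)\,L(\psi,3)+\sum_{\chi\in\cX_0}C(\chi)L(\chi,2)\Bigr).
\end{equation}
We must show that $C(\psi)\ne0$ implies $\psi\in\Psi_r$. Put
$$
J(\Lambda_\bullet)=\sum_{j\mid6}j^2e_jJ(\Lambda_j,\psi)=C(\psi)L(\psi,s_r).
$$
By \eqref{hom}, multiplying a lattice by an integer $t$ multiplies $J$ by $t^{-4}$. Since $j^2(j,d)^{-4}=(j*d)^2d^{-2}$, formulas \eqref{sign} and \eqref{AL} give $J(\Lambda^{(d)}_\bullet)=\epsilon_dd^{-2}J(\Lambda_\bullet)$. Applying $J$ to \eqref{stab} yields
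$$
\psi(a)N(a)^{-s_r}J(\Lambda_\bullet)=\alpha^rN(\alpha)^{-s_r}\epsilon_dd^{-2}J(\Lambda_\bullet).
$$
If $C(\psi)\neq0$, then $J(\Lambda_\bullet)\ne0$, and so $\psi(a)=\epsilon_dd^{r/2}\alpha^r=\theta_r(a)$.

\medskip
3) The sum over $\Psi_0$ is a positive multiple of
$$
H(\tau)=\sum_{j\mid6}e_jZ(j\tau),\qquad Z(\tau)=(\Im\tau)^2S_0(\Z+\tau\Z).
$$
Here $Z$ is the real analytic Eisenstein series of $SL_2(\Z)$ at $s=2$. With $\tau=x+iy$ it satisfies $y^2(\partial_x^2+\partial_y^2)Z=2Z$, and $Z=2\zeta(4)y^2+O(1/y)$ as $y\to\infty$. The function $H$ satisfies the same differential equation.

For $g\in W_d$, the points $j\cdot g\tau$ and $(j*d)\tau$ are equivalent under $SL_2(\Z)$. So $H(g\tau)=\epsilon(g)H(\tau)$ for $g\in\Gamma$, and also $H(-\bar\tau)=H(\tau)$. Thus $H$ is odd across the side of $\cF^+$ lying over $I$, where it therefore vanishes, and it is even across the other three sides.

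Since $\sum j^2e_j>0$, we have $H\to+\infty$ at the cusp $\infty$. For $Q$ there is also the cusp $0$. There $H(-1/(6\tau))=\sum e_jZ(6\tau/j)$ tends to $0$, because $\sum e_jj^{-2}=0$.

Suppose that $H\le0$ at some point of $\cF^+$ not lying over $I$. By the behaviour at the cusps, $H$ attains its minimum over $\cF^+$ at such a point, and this minimum is $\le0$. By reflection it is a local minimum on $\cH$. The strong maximum principle makes $H$ constant near that point, hence constant everywhere. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{th2}}

1) Lemma \ref{range} shows that $\cM$ is contained in the span of the $\cE(\tau)$. The difficulty in the converse is that \eqref{EK} is available only on $\cF$. Let $\mu(\tau)$ be the right side of \eqref{EK}, so that $\mu(\tau)\in\cM$ for $\tau\in\Omega\cap\cF$.

\smallskip
\emph{Step 1: points of $\cF$.} On functions of period $1$ define
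$$
V_pf(\tau)=f(p\tau),\qquad U_pf(\tau)=\sum_{i\bmod p}f\Bigl(\frac{\tau+i}p\Bigr).
$$
Operators attached to different primes commute, and $U_pV_p=p$. From \eqref{E} we get $U_p\cE=(1+p^3)\cE-p^2V_p\cE$. Therefore, for $t\ne0$,
$$
(U_p-p^2/t)(1-tV_p)\cE=(1-tp)(1-p^2/t)\,\cE .
$$
Now $\mu=-4(1-2V_2)(1+3V_3)\cE$ for $P$, and $\mu=2(1-8V_2)(1-3V_3)\cE$ for $Q$. We obtain
\begin{equation}\label{inv}
\cE=-\tfrac1{480}(U_2-2)(U_3+3)\mu\ \ \text{for }P,\qquad
\cE=-\tfrac1{240}(U_2-\tfrac12)(U_3-3)\mu\ \ \text{for }Q.
\end{equation}
If $\tau\in\Omega$ and $\Im\tau\ge\sqrt6$, all the arguments of $\mu$ here lie in $\Omega\cap\cF$. So $\cE(\tau)\in\cM$.

Next, $\cE(\tau)$ is a rational combination of $\mu(\tau)$, $\cE(2\tau)$, $\cE(3\tau)$ and $\cE(6\tau)$. Using this repeatedly, we get $\cE(\tau)\in\cM$ for $\Im\tau\ge1/\sqrt6$, and then
\begin{equation}\label{step1}
\cE(\tau)\in\cM\qquad\text{for }\tau\in\Omega\cap\cF\text{ with }\Im\tau\ge\frac1{2\sqrt6}.
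\end{equation}

\smallskip
\emph{Step 2: lattices of small height.} Let $V=\Q+\Q\tau_0$. To a lattice $\Lambda\subset V$ attach the real quadratic form on $V$
$$
\rho_\Lambda(v)=\frac{\Im\tau_0}{8\pi^3}\Bigl(2\Re\bigl(\bar v^2S_2(\Lambda)\bigr)+|v|^2S_0(\Lambda)\Bigr).
$$
If $\Lambda=v(\Z+\tau\Z)$ with $\tau\in\cH$, then $\tau\in\Omega$, and homogeneity gives
\begin{equation}\label{rho}
\cE(\tau)=\frac{\operatorname{covol}\Lambda}{\Im\tau_0}\,\rho_\Lambda(v).
\end{equation}
The first factor is rational, and every $\tau\in\Omega$ arises in this way. Call $\Lambda$ \emph{good} if $\rho_\Lambda(V)\subset\cM$. It suffices to prove that every lattice is good. As $\rho_\Lambda$ is a binary quadratic form, goodness can be tested on three pairwise non-proportional vectors of $V$.

Write $\Lambda=v(\Z+\tau\Z)$ with $\tau=x+iy$, $|x|\le\frac12$ and $|\tau|\ge1$. Call $y$ the height of $\Lambda$, and suppose that $y\le\sqrt5$. There are at least two integers $l$ with $|x-l|\le1$. For each of them $\Lambda=v(\tau-l)(\Z+\tau'\Z)$, where $\tau'=-1/(\tau-l)$. Since $\sqrt3/2\le y\le\sqrt5$,
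$$
|\tau'|^2\ge\frac16,\qquad
\Im\tau'\ge\frac{y}{1+y^2}\ge\frac{\sqrt5}6>\frac1{\sqrt{12}},\qquad
|\Re\tau'|\le\frac1{2y}<1-\frac1{\sqrt6}.
$$
These inequalities place $\tau'$ in $\cF$ for both families. By \eqref{step1} and \eqref{rho}, the values of $\rho_\Lambda$ at $v$ and at the two vectors $v(\tau-l)$ lie in $\cM$. So $\Lambda$ is good.

\smallskip
\emph{Step 3: descent on the height.} A vector of a lattice $\Lambda_0$ lies in exactly one sublattice of index $2$, unless it lies in $2\Lambda_0$, in which case it lies in all three. Hence
\begin{equation}\label{T2}
\sum_{[\Lambda_0:\Lambda']=2}\rho_{\Lambda'}=\rho_{\Lambda_0}+2\rho_{2\Lambda_0}=\tfrac98\,\rho_{\Lambda_0}.
\end{equation}
Let $\Lambda=v(\Z+\tau\Z)$ have height $y=\Im\tau>\sqrt5$, and take $\Lambda_0=v(\Z+\frac\tau2\Z)$. Its sublattices of index $2$ are $\Lambda$ and two lattices homothetic to $\Z+\frac\tau4\Z$ and $\Z+\frac{\tau+2}4\Z$.

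A lattice $\Z+\tau'\Z$ has height at most $\max(\Im\tau',1/\Im\tau')$. So $\Lambda_0$ and the two other sublattices have height at most $\max(y/2,\sqrt5)$. If they are good, then so is $\Lambda$, by \eqref{T2}. By induction on $i$, all lattices of height at most $2^i\sqrt5$ are good. This proves 1).

\medskip
2) Now $V=K$ and $\Im\tau_0\in\Q\sqrt{|D|}$. The sum $\rho_\Lambda(1)+\rho_\Lambda(\sqrt D)/|D|$ involves only $S_0(\Lambda)$, and the squares $\bar v^2$ span $K$ over $\Q$. So by 1), $\cM$ is spanned by the numbers
\begin{equation}\label{gens}
\sqrt{|D|}\,\pi^{-3}\,\Re\bigl(\beta S_r(\Lambda)\bigr),\qquad\beta\in K,\quad\Lambda\subset K,\quad r\in\{0,2\}.
\end{equation}
The group $\Gal(\bar\Q/K)$ permutes each set $\cX_r(f)$ by acting on values. Call a family of algebraic numbers $(c_\psi)$ \emph{equivariant} if $c_{\sigma\psi}=\sigma c_\psi$ for all $\sigma$ in this group.

By Lemma \ref{sum}, $\beta S_r(\Lambda)=\sum c_\psi L(\psi,s_r)$ for an equivariant family. The Dirichlet series $\sum c_\psi L(\psi,s)$ has coefficients in $K$. As each $L(\psi,s)$ has real coefficients, $\sum(\Re c_\psi)L(\psi,s)$ has rational coefficients. This gives one inclusion.

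Conversely, let $L_r(s)=\sum c_\psi L(\psi,s)$ have rational coefficients. Choose $f>1$ such that the sum runs over $\cX_r(f)$. The $c_\psi$ solve a linear system with algebraic coefficients, so we may take them algebraic. After averaging over the Galois group we may take them equivariant.

Let $b$ run through representatives of $\operatorname{Pic}\cO_f=\hat K^\times/K^\times\hat\cO_f^\times$. The square matrix $(\psi(b))$ is invertible, and $z(\psi,f)>0$. So there are unique numbers $\beta_b$ such that
$$
c_\psi=\frac wh\,z(\psi,f)\sum_b\beta_b\,\psi(b)N(b)^{-s_r}\qquad(\psi\in\cX_r(f)).
$$
By uniqueness and equivariance, $\beta_b\in K$. Lemma \ref{sum} gives $L_r(s_r)=\sum_b\beta_bS_r(b\cO_f)$. The left side is real, so taking real parts shows that $\sqrt{|D|}\pi^{-3}L_r(s_r)$ is a sum of numbers \eqref{gens}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Livn\'e's theorem \cite{Li}, $L(T(X)/\Q,s)$ is the $L$-series of a newform of weight $3$ with rational coefficients and complex multiplication by an imaginary quadratic field $K$. Let $\psi$ be its Hecke character. A newform with real coefficients is its own twist by its nebentypus, which is odd here. So the nebentypus is $\chi_D$. This means that $\psi$ is trivial on $\hat\Z^\times$ \cite[\S3]{Ri}, that is, $\psi\in\cX_2$, and Theorem \ref{th2}.2 applies.

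For the second number take $L_0(s)=\zeta(s)L(\chi_D,s)$. For the third take $L_0(s)=\zeta_M(s)/\zeta(s)$, which is the $L$-series of a cubic ring class character of $\Q(\sqrt{\operatorname{disc}M})$. The parameters $k$ are algebraic by complex multiplication.
\end{proof}

\section{Some applications}

\subsection{Heegner points of arbitrary class number}
When the four lattices are ideals of the maximal order, the coefficients $C(\psi)$ factor.

\begin{theo}\label{heeg}
Let $D<0$ be a fundamental discriminant with $D\equiv b^2\pmod{24}$. Let $\tau=(b+\sqrt D)/12$ and $u=u(\tau)$. For $i\mid6$ put $\mathfrak q_i=i\Z+6\tau\Z$. For an unramified $\psi\in\cX_r$ put $\nu_i=\psi(\mathfrak q_i)/i^{r/2}$ and
$$
c(\psi)=\Re\bigl((1-\nu_2)(1+\nu_3)\bigr)\ \text{ for }P,\qquad
c(\psi)=\tfrac12\Re\bigl((4-\nu_2)(1-\nu_3)\bigr)\ \text{ for }Q.
$$
Then
$$
m(R_k)=\frac{3\sqrt{|D|}}{h\pi^3}\Bigl(2\sum_{\psi\in\cX_2(1)}c(\psi)L(\psi,3)+\sum_{\chi\in\cX_0(1)}c(\chi)L(\chi,2)\Bigr).
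$$
\end{theo}

\begin{proof}
The congruence forces $D\le-8$, so $w=2$ and $\Im\tau>1/6$. It also shows that $6|\tau-l|^2$ and $12|\tau-l-\frac12|^2$ are positive integers for all $l\in\Z$. Hence $\tau\in\cF$.

Each $\mathfrak q_i$ is an ideal of norm $i$, with $\mathfrak q_6=\mathfrak q_2\mathfrak q_3$, and $\Lambda_j=i^{-1}\mathfrak q_i$ for $ij=6$. So $C(\psi)=0$ for ramified $\psi$, and $C(\psi)=36\sum_je_j\nu_{6/j}$ otherwise. The real part of this is $144\,c(\psi)$. Now take real parts in \eqref{all}.
\end{proof}

For $(D,b)=(-8,4),(-15,3),(-24,0)$ we recover the constants $16\sqrt2$, $15\sqrt{15}/2$ and $24\sqrt6$ found in \cite{Be1} for $P_2$, $P_3$ and $P_6$.

For $(D,b)=(-23,1)$ the primes $2$ and $3$ split. The action of ideles preserves the ideals $\Lambda_j\Lambda_1^{-1}$, whereas $W_d$ conjugates their prime factors above $d$. So \eqref{stab} forces $d=1$, and $n=h=3$. Since $|\tau|^2=1/6$, the number $k^2$ lies in $[4,36]$, and it generates a cubic field $F$. Theorems \ref{th1} and \ref{heeg} give
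$$
m(P_k)=\frac{2\sqrt{23}}{\pi^3}\sum_\psi c(\psi)L(\psi,3),\qquad L(T/F,s)=\prod_\psi L(\psi,s),
$$
where $\psi$ runs through the three unramified characters in $\cX_2$.

\subsection{Measure and Dirichlet $L$-series}
Put $d_3=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)$ and $d_4=\frac2\pi L(\chi_{-4},2)$. The identities $m(P_0)=d_3$ and $m(Q_{-3})=\frac85d_3$ (see \cite{Be1,Be3}) contain no term of weight $3$. Here is a further identity of this kind, which involves two different orders.

\begin{theo}
$m(Q_{12-8\sqrt3})=5d_3-2d_4$.
\end{theo}

\begin{proof}
Take $\tau=(1+i)/6\in\cF$. The transformation law of $\eta$ gives $u(\tau)\,u(-1/(6\tau))=64$, and $-1/(6\tau)=(i-1)/2$. The classical class invariants $G_1=1$ and $G_9^6=2+\sqrt3$ give $u((i-1)/2)=8(G_1G_9)^6=16+8\sqrt3$. So $u(\tau)=16-8\sqrt3$ and $k=12-8\sqrt3$.

All four lattices $\Lambda_j$ are stable under $\lambda\mapsto i\bar\lambda$, so $\Re S_2(\Lambda_j)=0$. For $j=1,2,3,6$ we have $f_j=3,3,1,1$ and $N(b_j)=\frac1{18},\frac19,\frac12,1$. The set $\cX_0(3)$ consists of $1$ and a genus character $\chi$, with
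$$
\chi(b_1)=1,\qquad\chi(b_2)=-1,\qquad L(\chi,2)=L(\chi_{12},2)L(\chi_{-3},2)=\frac{\pi^2}{6\sqrt3}L(\chi_{-3},2).
$$
Moreover $z(1,3)=\frac7{27}$ and $z(\chi,3)=\frac14$. Hence
$$
C(1)=\tfrac7{27}(648-2592)-72+288=-288,\qquad C(\chi)=\tfrac14(648+2592)=810 .
$$
Formula \eqref{all} becomes
$$
m(Q_k)=\frac1{12\pi^3}\bigl(810\,L(\chi,2)-288\,\zeta(2)L(\chi_{-4},2)\bigr)=5d_3-2d_4 .\qedhere
$$
\end{proof}

\subsection{Other pencils}
Rogers \cite{Ro} expressed $m(P_k)$ and $m(Q_k)$, for large parameters, through the measures of hypergeometric families, and Fei \cite{Fe} found ten more relations between families. The Eisenstein--Kronecker series that Fei attaches to each of his $23$ families has the form $\sum_{d\mid N}d\,a_d\,\cE(d\tau)$ with $a_d\in\Z$. By Theorem \ref{th2}.1, every Mahler measure given by such a series is a rational combination of measures $m(P_k)$, and also of measures $m(Q_k)$. This holds with or without complex multiplication, and \eqref{inv}, \eqref{rho} and \eqref{T2} compute the combination. When $\tau$ is imaginary quadratic, Lemma \ref{sum} evaluates the same measure in Hecke $L$-values.

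\end{document}
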